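\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Approximate Polymorphisms Without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function $f\colon\{0,1\}^n\to\{0,1\}$ is an approximate polymorphism of $g\colon\{0,1\}^m\to\{0,1\}$ if, for most $n\times m$ matrices, evaluating $g$ on the rows and then $f$ gives the same bit as evaluating $f$ on the columns and then $g$. Chase, Filmus, Minzer, Mossel and Saurabh determined all approximate polymorphisms. Their proof uses a regularity lemma, the ``It Ain't Over Till It's Over'' theorem, and the classification of exact solutions.

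We give a short, self-contained proof that uses none of these, and no analytic tool beyond Parseval's identity. It also improves the bounds: to be $\eps$-close to a solution, it suffices that the two bits differ with probability at most $c_g\,\eps^m/\log^{m-1}(1/\eps)$. For $g=\mathsf{AND}$ this is tight up to the logarithmic factor.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Fix $g\colon\{0,1\}^m\to\{0,1\}$, and let $f\colon\{0,1\}^n\to\{0,1\}$, where $n$ is arbitrary. A matrix $Z\in\{0,1\}^{n\times m}$ can be reduced to a single bit rows first or columns first:
\[
 (f\circ g^n)(Z)=f(g(\row_1(Z)),\ldots,g(\row_n(Z))),\qquad
 (g\circ f^m)(Z)=g(f(\col_1(Z)),\ldots,f(\col_m(Z))).
\]
We call $f$ a \emph{polymorphism} of $g$ if these bits always agree, and a \emph{$\delta$-approximate polymorphism} if they differ with probability at most $\delta$ for a uniformly random $Z$. For $g=\mathsf{XOR}$ this is the linearity test~\cite{BLR,BCHKS}. For $g=\mathsf{AND}$ it asks which voting rules rarely run into the doctrinal paradox~\cite{Nehama,FLMM}.

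Dokow and Holzman~\cite{DH} found the exact polymorphisms of every $g$, and Chase, Filmus, Minzer, Mossel and Saurabh~\cite{CFMMS} found the approximate ones. One new phenomenon appears in the approximate setting. Let $p=\Pr[g=1]$. The input to $f$ is $p$-biased in $f\circ g^n$ and uniform in $g\circ f^m$, so when $p\neq1/2$ the two sides can see unrelated parts of $f$. The right exact objects are therefore \emph{skew polymorphisms}: pairs $F_0,F$ with $F_0\circ g^n=g\circ F^m$.

\subsection{Main results}

We reprove the main theorem of~\cite{CFMMS}, with a polynomial bound. Part~(a) below is their Theorem~1.1, and part~(b) is its refinement, their Theorem~3.1. Closeness refers to the uniform measure unless we specify the $p$-biased measure $\mu_p$.

\begin{theorem}\label{thm:main}
Fix $g\colon\{0,1\}^m\to\{0,1\}$, and let $p=\Pr[g=1]$. There is $c>0$, depending only on $g$, such that the following holds for all $0<\eps\leq1/2$ and all $n$. If $f\colon\{0,1\}^n\to\{0,1\}$ is a $\delta$-approximate polymorphism of $g$ for
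\[
 \delta=c\,\eps^m/\log^{m-1}(1/\eps),
\]
then:
\begin{enumerate}[(a)]
\item Either $f$ is $\eps$-close to a constant, a dictator, an anti-dictator or an exact polymorphism of $g$; or $g$ is a NAND and $f$ is $\eps$-close to an AND; or $g$ is a NOR and $f$ is $\eps$-close to an OR.
\item There is a skew polymorphism $F_0,F$ of $g$ such that $f$ is $\eps$-close to $F$, and is $\eps$-close to $F_0$ with respect to $\mu_p$. If $p=1/2$, we can take $F_0=F$.
\end{enumerate}
\end{theorem}

The exponent $m$ cannot be lowered when $g$ is an AND (Remark~\ref{rem:tight}). The same lemmas also give the version in which every column has its own function~\cite[Theorem~4.1]{CFMMS}, again with a polynomial bound; see Theorem~\ref{thm:multi}. We do not consider the list-decoding results of~\cite{CFMMS}.

\subsection{Comparison to previous work}

The proof in~\cite{CFMMS} first shows that $f$ is close to a junta, using Jones' regularity lemma~\cite{Jones} and the ``It Ain't Over Till It's Over'' theorem~\cite{MOO} (see also~\cite{EWW}). It then invokes the classification of all solutions of $f_0\circ g^n=g\circ(f_1,\ldots,f_m)$. The resulting dependence of $\delta$ on $\eps$ is of tower type. The authors sketch an improvement to doubly exponential, and ask for the optimal dependence. Alekseev and Filmus~\cite{AF} extended the theorem to arbitrary Boolean predicates, using the same two analytic tools and obtaining tower-type bounds. The case $g=\mathsf{AND}$ had been settled earlier by Filmus, Lifshitz, Minzer and Mossel~\cite{FLMM}, using Bourgain's junta theorem. To our knowledge, no polynomial bound independent of $n$ was known even in that case.

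Several of our ingredients come from earlier work.
\begin{enumerate}
\item From~\cite{CFMMS} we take the coupling in Lemma~\ref{lem:junta}, the idea of obtaining an exact equation by fixing the rows outside a junta (Lemma~\ref{lem:rounding}), and the outline of Section~\ref{sec:multi}.
\item For $g=\mathsf{AND}$, Nehama~\cite{Nehama} compares the influence of a voter with its ``ignorability'' $\Pr[f=1\mid x_i=0]$, obtaining bounds that depend on $n$. Our pinned coordinates play the role of his voters of small ignorability.
\item Lemma~\ref{lem:resample} is a standard property of the \emph{variation} used in junta testing~\cite{FKRSS}. Lemma~\ref{lem:affine} is the Fourier analysis of the linearity test~\cite{BCHKS}. Lemma~\ref{lem:exact} is a small special case of the exact classification~\cite{DH,CFMMS}.
\end{enumerate}
What is new is the way the coupling is analyzed, and the observation that this analysis identifies $f$ explicitly.

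\subsection{Techniques}

Take $g(y,x)=y\land x$ as an example. If $f(y)=1$, then usually $f(x)=f(y\land x)$, so $f(x)$ is unaffected by resampling $x$ on the random set $R=\{i:y_i=0\}$. Conditioning on $f(y)=1$ can make the distribution of $R$ very complicated. In~\cite{CFMMS} this is handled by proving that the restricted function is non-constant for \emph{almost every} unconditioned $R$, and this is what requires the heavy tools.

We keep the conditioning, and use only the \emph{marginals} of $R$. If each coordinate outside a set $I$ lies in $R$ with noticeable probability, then so does some coordinate of every Fourier character not supported on $I$. Hence $f$ is close to a function of the coordinates in $I$.

We can take $I$ to be the set of \emph{pinned} coordinates, those whose value is almost determined by the event $f=1$. By a union bound, there are $O(\log(1/\eps))$ of them, and most of $f^{-1}(1)$ lies in the subcube that they define. So $f$ is close to the indicator of that subcube. Since the columns of $Z$ are independent, the same argument applies to every non-affine $g$. It then remains to decide which subcubes solve the exact equation, which takes one paragraph.

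\paragraph{Paper organization}
Section~\ref{sec:prel} fixes notation and proves a lemma on resampling. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:multi}, which is not needed for Theorem~\ref{thm:main}, treats several functions. Section~\ref{sec:open} lists open questions.

\section{Preliminaries}
\label{sec:prel}

Logarithms are to base $2$. We write $\zero,\one$ for the constant vectors, and apply $\lnot,\land,\oplus$ to vectors coordinatewise. Two functions are \emph{$\eps$-close} if they differ with probability at most $\eps$. An \emph{$I$-junta} is a function depending only on the coordinates in $I\subseteq[n]$, and $d_I(f)$ is the distance from $f$ to the nearest $I$-junta. A nearest $I$-junta takes a majority value of $f$ on each subcube $\{x:x|_I=a\}$.

Dictators and anti-dictators are the functions $x_i$ and $\lnot x_i$. A function is \emph{affine} if it has the form $\bigoplus_{i\in S}x_i\oplus b$. An AND is a function $\bigwedge_{i\in S}x_i$, and similarly for OR, NAND and NOR.

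\subsection{Polymorphisms}

Let $g^n(Z)=(g(\row_1(Z)),\ldots,g(\row_n(Z)))$. For uniform $Z$, this vector has distribution $\mu_p$.

\begin{definition}
Functions $f_0,\ldots,f_m\colon\{0,1\}^n\to\{0,1\}$ form a \emph{$\delta$-approximate multi-polymorphism} of $g$ if
\begin{equation}\label{eq:test}
 f_0(g^n(Z))=g(f_1(\col_1(Z)),\ldots,f_m(\col_m(Z)))
\end{equation}
fails with probability at most $\delta$. We write the right-hand side as $(g\circ(f_1,\ldots,f_m))(Z)$. If $f_1=\cdots=f_m=f$, we call $f_0,f$ a \emph{$\delta$-approximate skew polymorphism}. When $\delta=0$, we drop ``$\delta$-approximate'' or say ``exact''.
\end{definition}

It is enough to approximate $f_1,\ldots,f_m$. Indeed, if $F_0,\ldots,F_m$ is exact and $F_j$ is $\eta$-close to $f_j$ for all $j\in[m]$, then a union bound shows that
\begin{equation}\label{eq:f0}
 \Pr_{\mu_p}[f_0\neq F_0]\leq\delta+m\eta.
\end{equation}

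\subsection{Resampling}

We use only the Fourier expansion and Parseval's identity~\cite{ODonnell}. The next lemma holds for every measure $\mu_p$ with $0<p<1$. Only the uniform measure is needed for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:resample}
Let $f\colon\{0,1\}^n\to\{0,1\}$ and $I\subseteq[n]$. Let $R\subseteq[n]$ be a random set, with any distribution satisfying $\Pr[i\in R]\geq\rho$ for all $i\notin I$. Sample $x$ independently of $R$, and obtain $x'$ by resampling the coordinates in $R$. Then
\[
 \Pr[f(x)\neq f(x')]\geq\rho\,d_I(f).
\]
\end{lemma}
\begin{proof}
For fixed $R$, the probability equals
\[
 V_R:=2\E[f^2]-2\E[f(x)f(x')]=2\sum_{S\cap R\neq\emptyset}\hat f(S)^2.
\]
Every $S\not\subseteq I$ meets $R$ with probability at least $\rho$, so $\E_R[V_R]\geq\rho V_{[n]\setminus I}$. Finally, if $\phi=\E[f(x)\mid x|_I]$, then
\[
 V_{[n]\setminus I}=\E[2\phi(1-\phi)]\geq\E[\min(\phi,1-\phi)]=d_I(f).\qedhere
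\]
\end{proof}

\section{Approximate polymorphisms}
\label{sec:main}

The main case of Theorem~\ref{thm:main} is the following. For $0<\eps\leq1/2$, put
\[
 \theta(\eps)=\frac1{4\lceil\log(2/\eps)\rceil}.
\]

\begin{theorem}\label{thm:nonaffine}
Suppose that $g$ depends on all $m$ coordinates and is not affine (so $m\geq2$). Let $0<\eps\leq1/2$, $\theta=\theta(\eps)$ and $\delta=\eps(\eps\theta)^{m-1}/(16m)$. If $f_0,f$ is a $\delta$-approximate skew polymorphism of $g$, then there is a skew polymorphism $F_0,F$ of $g$ such that $f$ is $\eps$-close to $F$ and one of the following holds:
\begin{enumerate}[(i)]
\item $F$ is a constant, a dictator or an anti-dictator.
\item $g$ is AND or NAND, and $F$ is an AND.
\item $g$ is OR or NOR, and $F$ is an OR.
\end{enumerate}
\end{theorem}

The proof has three steps. The first shows that $f$ is close to a subcube, and is proved in Section~\ref{sec:subcube}.

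\begin{lemma}\label{lem:subcube}
In the setting of Theorem~\ref{thm:nonaffine}, suppose that $\eps\leq\Pr[f=1]\leq1/2$. Then $f$ is $\frac{\eps}{8m}$-close to the indicator of a subcube $\{x:x|_I=a\}$ with $2^{|I|}\leq2/\eps$.
\end{lemma}

The second step passes to an exact equation. With Section~\ref{sec:multi} in mind, we allow different functions on different columns.

\begin{lemma}\label{lem:rounding}
Let $f_0,\ldots,f_m$ be a $\delta$-approximate multi-polymorphism of $g$. For $j\in[m]$, let $F_j$ be an $I$-junta which is $\eta$-close to $f_j$. If
\[
 2^{m|I|}\delta+m2^{|I|}\eta<1/2,
\]
then there is $F_0$ such that $F_0,F_1,\ldots,F_m$ is an exact multi-polymorphism of $g$.
\end{lemma}
\begin{proof}
The function $H=g\circ(F_1,\ldots,F_m)$ depends only on the rows in $I$, so we view it as a function of $I\times m$ matrices. We must show that $H(U)=H(U')$ whenever $g(\row_i(U))=g(\row_i(U'))$ for all $i\in I$.

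Complete $U,U'$ to matrices $Z,Z'$ using the same uniformly random rows outside $I$, so that $g^n(Z)=g^n(Z')$. The matrix $Z$ is uniform conditioned on an event of probability $2^{-m|I|}$, so it violates~\eqref{eq:test} with probability at most $2^{m|I|}\delta$. Its $j$th column is uniform conditioned on an event of probability $2^{-|I|}$, so $f_j$ and $F_j$ differ on it with probability at most $2^{|I|}\eta$. Hence $f_0(g^n(Z))=H(U)$ with probability more than $1/2$. Likewise, $f_0(g^n(Z'))=H(U')$ with probability more than $1/2$. For some completion both hold, and so $H(U)=H(U')$.
\end{proof}

The third step solves the exact equation for subcubes.

\begin{lemma}\label{lem:exact}
Suppose that $g$ depends on all of its $m\geq2$ coordinates, and that $F$ is the indicator of $\{x:x|_I=a\}$, where $|I|\geq2$. If $F_0,F$ is a skew polymorphism of $g$, then $g$ is AND or NAND, and $F=\bigwedge_{i\in I}x_i$.
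\end{lemma}
\begin{proof}
For $u,v\in\{0,1\}^m$, write $u\sim v$ if $g(u)=g(v)$, and let $u^1=u$ and $u^0=\lnot u$. The assumption reads
\[
 F_0(g^n(Z))=g\Bigl(\bigwedge_{i\in I}\row_i(Z)^{a_i}\Bigr).
\]
Fix $i\in I$. Replacing row $i$ by an equivalent vector does not change the left-hand side. Since $|I|\geq2$, the other rows can contribute any vector $w$ to the conjunction. Therefore
\begin{equation}\label{eq:congruence}
 u\sim v\quad\Longrightarrow\quad u^{a_i}\land w\sim v^{a_i}\land w\quad\text{for all }w.
\end{equation}
Taking $w=\one$, we see that $u\sim v$ implies $u^{a_i}\sim v^{a_i}$. Applying~\eqref{eq:congruence} to the latter pair, we see that $u\sim v$ implies $u\land w\sim v\land w$ for all $w$.

If $u\sim\one$ and $u_j=0$, then $g(w)=g(u\land w)$ for all $w$, so $g$ does not depend on coordinate $j$, contrary to assumption. Thus $\one$ is equivalent only to itself, which means that $g$ is AND or NAND. Now $e=(1,0,\ldots,0)$ satisfies $e\sim\zero$ but $\lnot e\not\sim\lnot\zero$, and so $a_i=1$.
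\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonaffine}]
If $f$ is $\eps$-close to a constant $b$, take $F=b$ and $F_0=g(b,\ldots,b)$. Otherwise, we may assume that $\eps\leq\Pr[f=1]\leq1/2$. Indeed, replacing each of $f_0,f,g$ by its dual $h^*(x)=\lnot h(\lnot x)$ preserves the hypotheses and case~(i), exchanges cases~(ii) and~(iii), and replaces $\Pr[f=1]$ by $\Pr[f=0]$.

Let $F$ be the indicator given by Lemma~\ref{lem:subcube}, and let $\eta=\eps/(8m)$. Since $2^{|I|}\leq2/\eps$,
\[
 2^{m|I|}\delta+m2^{|I|}\eta\leq\frac{(2\theta)^{m-1}}{8m}+\frac14<\frac12.
\]
Lemma~\ref{lem:rounding} provides $F_0$ such that $F_0,F$ is a skew polymorphism. If $|I|\leq1$ then (i) holds, and otherwise (ii) holds by Lemma~\ref{lem:exact}.
\end{proof}

Affine $g$ are handled by linearity testing. We include the standard argument.

\begin{lemma}\label{lem:affine}
Let $g(x)=x_1\oplus\cdots\oplus x_m\oplus b$, where $m\geq1$, and let $\delta<1/(3m+4)$. For every $\delta$-approximate multi-polymorphism $f_0,\ldots,f_m$ of $g$ there is an exact one $F_0,\ldots,F_m$ with each $F_j$ being $3\delta$-close to $f_j$. If all the $f_j$ coincide, we can take all the $F_j$ to coincide.
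\end{lemma}
\begin{proof}
If $m=1$, take $F_1=f_1$ and $F_0(y)=f_1(y\oplus b\one)\oplus b$. This suffices unless $b=1$ and $f_0=f_1=f$. In that case, the pairs $\{x,\lnot x\}$ on which $f$ is constant cover at most a $\delta$ fraction of the cube, and we change $f$ at one point of each such pair.

If $m\geq2$, let $\phi_j=(-1)^{f_j}$ and $P_S=\prod_{j=0}^m|\hat\phi_j(S)|\leq1$. Expanding $\phi_0$ gives
\[
 1-2\delta\leq(-1)^b\E_{x^{(1)},\ldots,x^{(m)}}\Bigl[\phi_0(x^{(1)}\oplus\cdots\oplus x^{(m)}\oplus b\one)\prod_{j=1}^m\phi_j(x^{(j)})\Bigr]
 =\sum_S(-1)^{b(|S|+1)}\prod_{j=0}^m\hat\phi_j(S)\leq\sum_SP_S.
\]
By the AM--GM inequality and Parseval's identity, $\sum_SP_S^{2/3}\leq\sum_SP_S^{2/(m+1)}\leq1$. So some $S$ satisfies $P_S\geq(1-2\delta)^3\geq1-6\delta$. Each $f_j$ is then $3\delta$-close to $F_j=\bigoplus_{i\in S}x_i\oplus a_j$, where $(-1)^{a_j}$ is the sign of $\hat\phi_j(S)$. For $F_0,\ldots,F_m$, each side of~\eqref{eq:test} is a constant plus the XOR of all entries in the rows in $S$, so the equation holds always or never. It fails with probability at most $\delta+3(m+1)\delta<1$, so it always holds.
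\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $g=b$ is constant, then the equation reads $f(b,\ldots,b)=b$, so $f$ is exact as soon as $\delta<1$. Otherwise, delete the coordinates on which $g$ does not depend. This changes neither side of the equation, and can only increase $\eps^m/\log^{m-1}(1/\eps)$. If $g$ is affine, then $p=1/2$ and Lemma~\ref{lem:affine} gives both parts.

If $g$ is not affine, apply Theorem~\ref{thm:nonaffine} to the pair $f,f$ with $\eps'=\eps/(m+3)$. This is possible when $c$ is small enough. Part~(a) follows, since an AND is a polymorphism of AND, and an OR is a polymorphism of OR. By~\eqref{eq:f0}, $f$ is $(m+1)\eps'$-close to $F_0$ with respect to $\mu_p$, which gives the first claim of~(b).

Finally, if $p=1/2$ then case~(i) holds. Thus $F$ depends on at most one coordinate, and so does $F_0$, since $g^n$ is onto. Two distinct functions of this kind differ on at least half of the cube. As $F$ and $F_0$ are $(m+2)\eps'$-close and $(m+2)\eps'<1/2$, they are equal.
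\end{proof}

\subsection{Closeness to subcube}
\label{sec:subcube}

It remains to prove Lemma~\ref{lem:subcube}. Say that a non-constant function $f$ is \emph{$\theta$-spread outside $I$} if
\[
 \Pr[x_i=s\mid f(x)=b]\geq\theta\qquad\text{for all }i\notin I\text{ and }s,b\in\{0,1\}.
\]
We first find the subcube. This step does not involve $g$.

\begin{lemma}\label{lem:pinned}
Suppose that $0<\eps\leq\Pr[f=1]\leq1/2$, and let $\theta=\theta(\eps)$. There is a subcube $C=\{x:x|_I=a\}$ with $2^{|I|}\leq2/\eps$ such that $f$ is $\theta$-spread outside $I$ and $\Pr[x\in C\mid f(x)=1]\geq3/4$.
\end{lemma}
\begin{proof}
Call $i$ \emph{pinned} if $\Pr[x_i\neq a_i\mid f(x)=1]<\theta$ for some bit $a_i$, and let $I$ be the set of pinned coordinates. Let $L=\lceil\log(2/\eps)\rceil$, so that $L\theta=1/4$. If $J\subseteq I$ and $|J|\leq L$, then by a union bound
\[
 \Pr[x|_J=a|_J\mid f(x)=1]\geq\tfrac34,\qquad\text{and so}\qquad 2^{-|J|}\geq\tfrac34\Pr[f=1]>\eps/2.
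\]
This rules out $|J|=L$. Hence $|I|<L$, and we may take $J=I$.

For $i\notin I$, the spreadness condition with $b=1$ holds by definition. It carries over to $b=0$, since $x_i$ is unbiased and therefore
\[
 \bigl|\Pr[x_i=s\mid f=0]-\tfrac12\bigr|=\frac{\Pr[f=1]}{\Pr[f=0]}\,\bigl|\Pr[x_i=s\mid f=1]-\tfrac12\bigr|\leq\tfrac12-\theta.\qedhere
\]
\end{proof}

Next we show that the coordinates outside $I$ hardly matter. Suppose that $g$ depends on all coordinates and is not affine. If flipping a coordinate always flipped $g$, then $g$ would be affine. So after reordering the coordinates, there are $\alpha,\beta\in\{0,1\}^{m-1}$ with
\begin{equation}\label{eq:alpha-beta}
 g(\alpha,0)=g(\alpha,1),\qquad g(\beta,0)\neq g(\beta,1).
\end{equation}

\begin{lemma}\label{lem:junta}
Let $g$ satisfy~\eqref{eq:alpha-beta}, and let $f_0,\ldots,f_m$ be a $\delta$-approximate multi-polymorphism of $g$. Suppose that each of $f_1,\ldots,f_{m-1}$ takes each value with probability at least $\eps$, and is $\theta$-spread outside $I$. Then
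\[
 d_I(f_m)\leq\frac{2\delta}{(\eps\theta)^{m-1}}.
\]
\end{lemma}
\begin{proof}
Write a uniform matrix as $Z=(Y,x)$, where $x$ is the last column. Let $R=\{i:\row_i(Y)=\alpha\}$, obtain $x'$ from $x$ by resampling the coordinates in $R$, and let $Z'=(Y,x')$. Then $Z'$ is uniform, and $g^n(Z')=g^n(Z)$ by the choice of $\alpha$.

Let $E$ be the event that $f_j(\col_j(Y))=\beta_j$ for all $j<m$. The columns are independent, so $\Pr[E]\geq\eps^{m-1}$. If $E$ occurs and $f_m(x)\neq f_m(x')$, then by the choice of $\beta$ the right-hand side of~\eqref{eq:test} differs on $Z$ and $Z'$. The left-hand side does not, so one of $Z,Z'$ violates~\eqref{eq:test}. Therefore
\[
 \Pr[f_m(x)\neq f_m(x')\mid E]\leq2\delta/\eps^{m-1}.
\]

Conditioned on $E$, the columns of $Y$ are still independent, and $x$ is still uniform and independent of $Y$. In particular, for every $i\notin I$,
\[
 \Pr[i\in R\mid E]=\prod_{j<m}\Pr[Y_{ij}=\alpha_j\mid f_j(\col_j(Y))=\beta_j]\geq\theta^{m-1}.
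\]
Lemma~\ref{lem:resample} now gives $\Pr[f_m(x)\neq f_m(x')\mid E]\geq\theta^{m-1}d_I(f_m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subcube}]
Take $I$ and $C$ from Lemma~\ref{lem:pinned}. Lemma~\ref{lem:junta} shows that $d_I(f)\leq2\delta/(\eps\theta)^{m-1}=\eps/(8m)$. On every subcube $\{x:x|_I=a'\}$ with $a'\neq a$, the function $f$ has at most a third as many ones as it has on $C$, so its majority value there is $0$. A nearest $I$-junta is thus either the zero function or the indicator of $C$. It is not the zero function, since $\Pr[f=1]\geq\eps>d_I(f)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:tight}
Let $g$ be the AND of $m\geq2$ bits, and let $f=x_1\land\cdots\land x_k\land(x_{k+1}\lor x_{k+2})$. Both $f\circ g^n$ and $g\circ f^m$ vanish unless the first $k$ rows equal $\one$, so $f$ is a $2^{-mk}$-approximate polymorphism. On the other hand, $\Pr[f=1]=3\cdot2^{-k-2}$. Every function allowed by Theorem~\ref{thm:main}(a) has mean $0$ or a power of $2$ (for exact polymorphisms, apply Theorem~\ref{thm:nonaffine} with $\eps\to0$). So $f$ is at distance at least $2^{-k-2}$ from all of them, and $\delta=O(\eps^m)$ is necessary. Since $\delta=\Omega(\eps)$ suffices for XOR, the optimal dependence does vary with $g$, answering a question of~\cite{CFMMS}.
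\end{remark}

\section{Approximate multi-polymorphisms}
\label{sec:multi}

\begin{theorem}\label{thm:multi}
Fix $g\colon\{0,1\}^m\to\{0,1\}$, and let $p=\Pr[g=1]$. There is $K$, depending only on $g$, such that the following holds for all $0<\eps\leq1/2$ and $\delta=\eps^K$. For every $\delta$-approximate multi-polymorphism $f_0,\ldots,f_m$ of $g$ there is an exact one $F_0,\ldots,F_m$ such that $F_j$ is $\eps$-close to $f_j$ for $j\in[m]$, and $F_0$ is $\eps$-close to $f_0$ with respect to $\mu_p$.
\end{theorem}

If $g$ is constant, the given functions are already exact. If $g$ does not depend on coordinate $j$, we keep $F_j=f_j$ and delete that column. Lemma~\ref{lem:affine} covers affine $g$. So we assume that $g$ depends on all coordinates and satisfies~\eqref{eq:alpha-beta}. Below, $d_I(f_0)$ is measured with respect to $\mu_p$.

We need one more lemma, which transfers closeness to a junta from one function to another.

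\begin{lemma}\label{lem:transfer}
For all $I\subseteq[n]$ and $j\in[m]$:
\begin{enumerate}[(a)]
\item $d_I(f_0)\leq2^m(d_I(f_j)+\delta)$.
\item If $f_1,\ldots,f_m$ take each value with probability at least $\gamma>0$, then $d_I(f_j)\leq2\gamma^{1-m}(d_I(f_0)+\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Obtain $Z'$ from a uniform $Z$ by resampling the entries of column $j$ outside $I$. Let $A$ and $B$ be the probabilities that the left-hand side and the right-hand side of~\eqref{eq:test}, respectively, differ on $Z$ and $Z'$. Then $|A-B|\leq2\delta$. Comparing with nearest $I$-juntas gives $A\leq2d_I(f_0)$ and $B\leq2d_I(f_j)$.

For~(a), fix $i\notin I$. The bits $g(\row_i(Z))$ and $g(\row_i(Z'))$ are $p$-biased, and they differ with some probability $q\geq2^{-m}$, since $g$ depends on coordinate $j$. They are independent and identically distributed given the other entries of the row, so they are non-negatively correlated, that is, $q\leq2p(1-p)$. Their joint law is therefore that of a $p$-biased bit and a copy resampled with probability $q/(2p(1-p))\geq2^{1-m}$. The rows are independent, so Lemma~\ref{lem:resample} for $\mu_p$ gives $A\geq2^{1-m}d_I(f_0)$.

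For~(b), with probability at least $\gamma^{m-1}$ the other columns produce values at which $g$ is sensitive to coordinate $j$. This event is independent of column $j$, so Lemma~\ref{lem:resample} with $R=[n]\setminus I$ gives $B\geq\gamma^{m-1}d_I(f_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $\gamma=(\eps/2)^m/4$, and take $K$ large enough that $\delta\leq\gamma$.

Suppose first that one of $f_1,\ldots,f_m$ is $\gamma$-close to a constant. By Lemma~\ref{lem:transfer}(a) with $I=\emptyset$, $f_0$ is $(\eps^m/2)$-close to a constant $b$ with respect to $\mu_p$. For $j\in[m]$, let $F_j$ be a constant which is $\eps$-close to $f_j$ if there is one, and let $F_j=f_j$ otherwise. Every value attained by $F_j$ is attained by $f_j$ with probability at least $\eps$. So if $g\circ(F_1,\ldots,F_m)$ attained the value $\lnot b$, then $g\circ(f_1,\ldots,f_m)$ would attain it with probability at least $\eps^m>\eps^m/2+\delta$, which is impossible. Hence $b,F_1,\ldots,F_m$ is exact.

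Otherwise, for each $j<m$ apply Lemma~\ref{lem:pinned} with parameter $\gamma$ to whichever of $f_j,\lnot f_j$ has mean at most $1/2$. Let $I$ be the union of the resulting sets. Then $2^{|I|}\leq(2/\gamma)^{m-1}$, and $f_1,\ldots,f_{m-1}$ are $\theta(\gamma)$-spread outside $I$, where $\theta(\gamma)\geq\gamma/8$. Lemma~\ref{lem:junta}, followed by the two parts of Lemma~\ref{lem:transfer}, gives
\[
 d_I(f_j)\leq\eta:=\delta/\eps^{K_0}\qquad\text{for all }j\in[m],
\]
where $K_0$ depends only on $m$. For $K$ large enough in terms of $m$, the hypothesis of Lemma~\ref{lem:rounding} holds and $\delta+m\eta\leq\eps$. That lemma and~\eqref{eq:f0} finish the proof.
\end{proof}

\section{Open questions}
\label{sec:open}

\begin{open}
Can the logarithmic factor in Theorem~\ref{thm:main} be removed? What is the optimal exponent of $\eps$ for a given $g$?
\end{open}

\begin{open}
Does the theorem of Alekseev and Filmus~\cite{AF} on general predicates hold with polynomial bounds?
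\end{open}

Lemma~\ref{lem:junta} relies on the independence of the columns, which is not available for general predicates.

\end{document}
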